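\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\subsection}[1]{\refstepcounter{subsection}\par\medskip\noindent\textbf{\thesubsection. #1}\quad}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\A}{\mathbb A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{Schur Indices and Modules of Least Multiplicity for Classical Lie Superalgebras}
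\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cO$ be a nilpotent orbit in the even part of a classical simple Lie superalgebra $\g$. Musson attached to $\cO$ a Clifford algebra over the function field of $\cO$, and used the rank of its form to bound the multiplicities of $U(\g)$-modules from below. We compute the Schur index of this algebra for every orbit. This raises the bound, in some cases to its square. If $\g$ is not exceptional, we show for every $\cO$ that the new bound is attained by a module with associated variety $\overline{\cO}$. In types $A$, $P$ and $Q$ it is also attained along every orbital variety by a simple highest weight module.
\end{abstract}

\section{Introduction}

Modules over a classical simple Lie superalgebra $\g$ cannot have very small multiplicity, because the odd part of $\g$ acts on their associated graded modules through a Clifford algebra. Musson [M] made this precise. Let $k(\cO)$ be the rank of the form $x([\;,\;])$ on $\g_1$, for $x$ in a nilpotent orbit $\cO$ of $\g_0$, and put $\ell(\cO)=[(k(\cO)+1)/2]$. He computed $k(\cO)$, and showed that the multiplicity of a module along $\overline{\cO}$, or along an orbital variety of $\cO$, is at least $2^{\ell(\cO)}$. For $g\ell(m,n)$, $s\ell(m,n)$ and most orbits of $Q(n)$ he attained this bound on certain linear orbital varieties, by inducing from what he called good parabolic subalgebras.

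In general $2^{\ell(\cO)}$ is not the least multiplicity. The reason is that the Clifford algebra is defined over the field $\C(\cO)$, where it need not split. Let $s(\cO)$ be the dimension over $\C(\cO)$ of its simple module. Every multiplicity along $\overline{\cO}$ is divisible by $s(\cO)$, and our first result is the value of this number.

Suppose that $\g=osp(m,n)$ and that $\cO$ is given by partitions $\mu$ of $m$ and $\nu$ of $n$. Let $A$ index the odd parts of $\mu$ and let $B$ index the even parts of $\nu$. On the space $E_0=\{g\in\mathbb F_2^{A\sqcup B}\mid\sum_{\alpha\in A}g_\alpha=0\}$ consider the two bilinear forms
\begin{equation}\label{omega}
\omega_\epsilon(g,h)=\sum_{\substack{\alpha\in A,\ \beta\in B\\ \mu_\alpha<\nu_\beta}}(g_\alpha+g_\beta)(h_\alpha+h_\beta)+\epsilon\sum_{\alpha\in A}g_\alpha h_\alpha\qquad(\epsilon=0,1),
\end{equation}
and let $r(\cO)$ be the smaller of their ranks. We prove that
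\[ s(\cO)=2^{(k(\cO)+r(\cO))/2}. \]
For example, the orbit $(2^c)$ of $osp(1,2c)$ has $s(\cO)=2^c$, whereas $\ell(\cO)=[(c+1)/2]$. For the other classical simple Lie superalgebras $s(\cO)=2^{\ell(\cO)}$, apart from a single orbit of $F(4)$.

Our main result, Theorem \ref{main}, is that this bound is optimal for every orbit in every non-exceptional algebra. {\it If $\g$ is of type $A(m,n)$, $osp(m,n)$, $P(n)$ or $Q(n)$, then the multiplicities along $\overline{\cO}$ of the modules with associated variety $\overline{\cO}$ are exactly the positive multiples of $s(\cO)$.} In types $A$, $P$ and $Q$ we also treat all orbital varieties (Theorem \ref{typeA}). Each one occurs with multiplicity exactly $2^{\ell(\cO)}$ in some simple highest weight module. If it is the nilradical of any parabolic subalgebra of $\g_0$, it can be made the whole associated variety.

Three questions are not settled here. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ we find $s(\cO)$ but do not prove that it is attained. For orbital varieties in $osp(m,n)$ we only improve the lower bound, for a class of nilradicals. Finally, we do not claim that an arbitrary orbital variety in type $A$ is the whole associated variety of a simple module. Associated varieties of simple highest weight modules can be reducible even for $s\ell(n)$, see [W].

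There is a parallel lower bound in prime characteristic, due to Wang and Zhao [WZ]. Zeng and Shu related its sharpness to small representations of finite $W$-superalgebras, and treated type $A$ and minimal orbits [ZS1], [ZS2]. That bound comes from a Clifford algebra over an algebraically closed field, so no Schur index enters. For Lie algebras, indices of Azumaya algebras on nilpotent orbits appear in work of Losev and Panin on Goldie ranks [LP], and our lower bound uses their index theorem. Our orthosymplectic and periplectic modules come from a super version of the Kraft--Procesi construction [KP1], [KP2], which R.~Brylinski quantized for classical Lie algebras [Br]. The main new ingredient is a system of auxiliary odd variables. These remove the obstruction to integrating a spin representation, at a cost which turns out to be exactly the Schur index.

Section 2 contains preliminaries and Section 3 the index formulas. The orthosymplectic modules are constructed in Section 4. Section 5 deals with types $A$, $P$ and $Q$ and completes the proof of the main theorem.

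\section{Preliminaries}

\subsection{Clifford algebras and multiplicities.}\label{CM}
We work over $\C$ and identify $\g_0$ with its dual. As in [M, 2.1], we filter $U(\g)$ by placing $\g_1$ in degree $1$ and $\g_0$ in degree $2$. Then $\gr U(\g)$ is the Clifford algebra of the bracket on $\g_1$ over $S(\g_0)$.

Let $\cX\subseteq\g_0$ be closed, irreducible and conical, with ideal $q$ and function field $F_q$. Let $C_q$ be the Clifford algebra of $\g_1\otimes F_q$ modulo the radical of its form. Write $k(\cX)$ for the rank of this form and $\ell(\cX)=[(k(\cX)+1)/2]$. The algebra $C_q$ is simple, and its center is $F_q$ or a quadratic extension of $F_q$ according as $k(\cX)$ is even or odd [M, 2.1]. Let $s(\cX)$ be the dimension over $F_q$ of the simple $C_q$-module. Thus $s(\cX)$ is $2^{\ell(\cX)}$ times the Schur index of $C_q$, and $C_q$ is {\it split} if this index is $1$. We use the same notation for a variety and its closure.

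Let $M$ be a finitely generated $U(\g)$-module with a good filtration, and let $V(M)$ be the support of $\gr M$. If $\cX$ is not properly contained in a component of $V(M)$, we write $\mult_\cX M$ for the length of $(\gr M)_q$ over $S(\g_0)_q$. This number is additive on exact sequences and depends only on the $\g_0$-module $M$. The multiplicity $e(M)$ of [M] is $\sum e(\cX)\mult_\cX M$, summed over the components of largest dimension. The argument of [M, 5.1] gives the following.

\begin{lemma}\label{div}
The number $s(\cX)$ divides $\mult_\cX M$.
\end{lemma}
\pf The composition factors of $(\gr M)_q$ over $(\gr U(\g))_q$ are simple $C_q$-modules. \qed

Here $M$ need not be $\mathbb Z_2$-graded, but all the $\g$-modules we construct will be.

\subsection{Isotropic subspaces.}\label{iso}
Let $W$ have a nondegenerate symmetric form, and let $U\subseteq W$ be isotropic. Then $\Cl(W)\cong\End(\wedge U)\otimes\Cl(U^\perp/U)$. Hence $\Sigma\mapsto\Sigma/U\Sigma$ is an equivalence from $\Cl(W)$-modules to $\Cl(U^\perp/U)$-modules, and $\Sigma\cong\wedge U\otimes\Sigma/U\Sigma$. The functor is canonical, so it is also an equivalence on equivariant modules, for any group acting by isometries which preserve $U$.

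If $u_j$ is a basis of $U$, the Koszul complex $S^\bullet U\otimes\Sigma$, with differential $\sum\partial/\partial u_j\otimes u_j$, has homology only in degree zero. These statements hold locally when $U$ is an isotropic subbundle of a trivial bundle and $\Sigma$ is a sheaf.

\subsection{Filtered complexes.}
Let $\mathcal A$ be a filtered algebra such that $\gr\mathcal A$ is finite over a finitely generated central subalgebra $S$.

\begin{lemma}\label{filt}
Let $C$ be a complex of filtered $\mathcal A$-modules, with filtrations exhaustive and bounded below. Suppose that each $H_p(\gr C)$ is finitely generated. Then the induced filtration on $H_0(C)$ is good, and $\gr H_0(C)$ is a subquotient of $H_0(\gr C)$. The two agree over any open subset of $\operatorname{Spec}S$ on which $H_{\pm1}(\gr C)$ vanish.
\end{lemma}
\pf The spectral sequence of the filtration converges from $H(\gr C)$ to $\gr H(C)$. In each degree the boundaries form an ascending chain in a Noetherian module. So only finitely many nonzero differentials enter or leave degree $0$, and they all vanish over the given open set. \qed

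\subsection{Equivariant Clifford modules.}
For $x\in\cO$ let $R$ be the quotient of $\g_1$ by the radical of $x([\;,\;])$. For orthosymplectic and exceptional $\g$ we have $R=\g_1/\g_1^x$ by [M, 6.1].

\begin{lemma}\label{LP}
Suppose that $\g_0$ is the Lie algebra of a simply connected semisimple group $G$. Then $s(\cO)$ is the greatest common divisor of the dimensions of the finite dimensional $G^x$-equivariant $\Cl(R)$-modules.
\end{lemma}
\pf Let a closed subgroup $H$ of $G$ act on a matrix algebra $\End V$. By [LP, Theorem 2.1], the index of the generic fiber of $G\times_H\End V$ is the greatest common divisor of the numbers $\dim V'/\dim V$, where $V'$ runs over the $H$-equivariant $\End V$-modules. If $k(\cO)$ is even, apply this to $H=G^x$ and $\Cl(R)$.

If $k(\cO)$ is odd, then $G^x$ exchanges the two simple factors of $\Cl(R)$, because the center of $C_q$ is a field. Apply the theorem to one factor and its stabilizer $H$. Induction from $H$ to $G^x$ is an equivalence on equivariant modules which doubles dimensions, and $[\C(G/H):\C(\cO)]=2$. \qed

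\subsection{The values of $k(\cO)$.}\label{kval}
Let $q(n)$ and $p(n)$ be the queer and periplectic Lie superalgebras with even part $g\ell(n)$, and let $sq(n)$ be the derived algebra of $q(n)$. Thus $Q(n-1)=sq(n)/\C I$, and $P(n-1)$ is the derived algebra of $p(n)$. Write $\mu'$ for the partition dual to $\mu$. By [M, Section 3],
\[ k(\cO)=\begin{cases} 2(mn-\sum\mu_i'\nu_i') & \mbox{for } g\ell(m,n),\\ mn-\sum\mu_i'\nu_i' & \mbox{for } osp(m,n),\\ n^2-\sum(\mu_i')^2 & \mbox{for } q(n)\mbox{ and }p(n).\end{cases} \]
For $sq(n)$ the value is that for $q(n)$, reduced by $2$ if all parts of $\mu$ are even.

\section{Index Formulas}

\subsection{}\label{signs}
Let $\g=osp(m,n)$, with natural module $X_0\oplus Y_0$. Here $X_0$ is orthogonal of dimension $m$ and $Y_0$ is symplectic of dimension $n$. Let $G$ be the identity component of $Spin(m)\times Sp(n)$, and let $z$ generate the kernel of $Spin(m)\to SO(m)$. If $m=1$ then $\omega_0=\omega_1$, and all references to $z$ should be ignored. Fix $x\in\cO$ and put $k=k(\cO)$, $r=r(\cO)$.

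The space $X_0$ is an orthogonal sum of $x$-stable subspaces. There is one Jordan block for each $\alpha\in A$, and a remainder whose blocks have even size and occur in pairs. Similarly $Y_0$ has one block for each $\beta\in B$, and a remainder whose blocks have odd size and occur in pairs [CM, Chapter 5].

Let $E\subseteq SO(X_0)\times Sp(Y_0)$ consist of the elements which act by a sign on each of these subspaces, and trivially on the remainder of $X_0$. It is generated by a copy of $E_0$ and the sign on the remainder of $Y_0$, and it contains $\iota=(1,-1)$. Let $\widetilde E\subseteq G^x$ be its preimage, and set
\[ \mathcal B_\epsilon=(\Cl(R)\rtimes\widetilde E)/(z-(-1)^\epsilon). \]

\begin{lemma}\label{rank}
Every simple $\mathcal B_\epsilon$-module has dimension $2^{(k+\operatorname{rank}\omega_\epsilon)/2}$.
\end{lemma}
\pf Choose an orthonormal basis of $R$ consisting of eigenvectors for $E$, and let $\chi(g)\in\mathbb F_2^k$ record the signs of $g$ on it. Then $\mathcal B_\epsilon$ is a twisted group algebra of $\mathbb F_2^k\oplus E$, with commutator form
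\[ \Omega((u,g),(v,h))=|u||v|+u\cdot v+u\cdot\chi(h)+v\cdot\chi(g)+\epsilon\sum_{\alpha\in A}g_\alpha h_\alpha . \]
Here $|u|$ is the sum of the coordinates of $u$. For the last term, note that the lifts to $Spin(m)$ of two diagonal elements of $SO(m)$ have commutator $z^d$, where $d$ counts their common entries $-1$, and that the blocks in $A$ have odd size. All simple modules therefore have dimension $2^{(\operatorname{rank}\Omega)/2}$.

Put $\Omega'=\Omega+|u||v|$. Since $\iota$ acts as $-1$ on $R$, both forms give $|u|$ when $(u,g)$ is paired with $(0,\iota)$. So their radicals lie in the subspace $|u|=0$, and hence coincide. Now
\[ \Omega'=(u+\chi(g))\cdot(v+\chi(h))+\chi(g)\cdot\chi(h)+\epsilon\sum g_\alpha h_\alpha, \]
so it suffices to show that the last two terms add up to $\omega_\epsilon$.

A block of size $i$ in $X_0$ and a block of size $j$ in $Y_0$ contribute $ij-\min(i,j)$ to the dimension of $R$. This number is even if $i$ and $j$ are both odd, and blocks with $i$ even occur in pairs. If $i$ is odd and $j$ is even, it is odd exactly when $i<j$. Hence $\chi(g)\cdot\chi(h)$ is the first sum in (\ref{omega}). In particular the sign on the remainder of $Y_0$ lies in the radical. \qed

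\subsection{}
We can now state the formula for the orthosymplectic algebras.

\begin{theorem}\label{index}
For every nilpotent orbit of $osp(m,n)$ we have $s(\cO)=2^{(k+r)/2}$. In particular $C_q$ is split if and only if $r\leq1$.
\end{theorem}
\pf Suppose that $m\neq2$. A $G^x$-equivariant $\Cl(R)$-module is the sum of a $\mathcal B_0$-module and a $\mathcal B_1$-module. By Lemmas \ref{LP} and \ref{rank}, $2^{(k+r)/2}$ divides $s(\cO)$. If $m=2$ then $\mu=(1,1)$ and $r=0$, so this divisibility is clear. The reverse divisibility follows from Lemma \ref{div} and Theorem \ref{osp} below, whose proof does not use the present theorem. \qed

\medskip\noindent{\bf Example.} If $\mu=(1^m)$, then $r=0$ for $m$ even, and $r$ is the number of even parts of $\nu$ for $m$ odd.

\begin{corollary}
Let $P\subseteq G$ be parabolic with nilradical $\fm$, and suppose that $G\times_P\fm\to\overline{\cO}$ is birational. Then every multiplicity along $\fm$ is divisible by $2^{(k+r)/2}$.
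\end{corollary}
\pf Let $N^-$ be the unipotent radical opposite to $P$. The map $N^-\times\fm\to\overline{\cO}$ is birational, and $g\in N^-$ is an isometry from the form at $y$ to the form at $gy$. So the Clifford algebra of $\cO$ is obtained from that of $\fm$ by a purely transcendental extension. Hence $s(\fm)=s(\cO)$. \qed

For $osp(1,2c)$ and the Levi factor $g\ell(c)$ this gives $2^c$. The value is attained by the modules induced from characters of the parabolic subalgebra of $\g$ with that Levi factor.

\subsection{}
The exceptional algebras give one more nonsplit example.

\begin{theorem}\label{exc}
For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ the algebra $C_q$ is split for every nilpotent orbit, except for the orbit $(3^2,1)\times(2)$ in $so(7)\times s\ell(2)\subset F(4)$. For this orbit $\ell(\cO)=5$ and $s(\cO)=2^6$.
\end{theorem}
\pf Let $G$ be simply connected, and let $G_{\rm red}^x$ be the centralizer of an $s\ell(2)$-triple through $x$. Grade $\g_1$ by the neutral element of the triple. The image $U$ of $\oplus_{j\geq0}\g_1(j)$ in $R$ is isotropic and $G^x$-stable. We have $U^\perp/U=\g_1(-1)$, and $G^x$ acts on this space through $G^x_{\rm red}$. Any two invariant nondegenerate symmetric forms on a module for a reductive group are equivalent. So by Section \ref{iso} and Lemma \ref{LP}, the index depends only on the $G^x_{\rm red}$-module $\g_1(-1)$, and is unchanged if a summand of the form $W\oplus W^*$ is removed. In particular the indices for $D(2,1;\alpha)$ are those for $osp(4,2)$, where always $r\leq1$.

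For $G(3)$ and $F(4)$ write $\g_1=V\otimes\C^2$. Let $K_1$ be the factor of $G^x_{\rm red}$ in $G_2$ or $Spin(7)$. If the $s\ell(2)$-component of $x$ is zero, then $\g_1(-1)=V(-1)\otimes\C^2$. The spin module $\wedge V(-1)$ is equivariant for $K_1\times SL(2)$, so $C_q$ is split.

Otherwise $G^x_{\rm red}=K_1\times\{\pm1\}$ and $\g_1(-1)\cong V(0)\oplus V(-2)\cong F\oplus V(-2)\oplus V(-2)$, where $F\subseteq V$ is the space fixed by the triple. So we may replace $\g_1(-1)$ by $F$. If $\dim F\leq1$, then $\Cl(F)$ is an equivariant module of the least possible dimension. If $K_1$ is connected and simply connected, it acts through $Spin(F)$, and the sum of the simple $\Cl(F)$-modules is equivariant. In both cases $C_q$ is split.

The Jordan types on $V$ are listed in [M, 3.6, 3.7]. They give $\dim F\leq1$ except for the zero orbits, the minimal orbits, and the orbit $(3^2,1)$ of $so(7)$. For the zero and minimal orbits $K_1$ is $G_2$, $Spin(7)$, $SL(2)$ or $SL(2)^2$.

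In the remaining case $k(\cO)=10$, $\dim F=2$, and $K_1$ is a double cover of $O(2)$. Its identity component has weights $\pm3/2$ on $F$, so some $g\in K_1$ acts on $F$ as a reflection. The elements $g$ and $-1$ commute, but the elements of $\Cl(F)=M_2(\C)$ which implement them anticommute. Hence every equivariant module has dimension divisible by $4$, and $\Cl(F)$ itself has dimension $4$. \qed

\section{Hamiltonian Reduction}

\subsection{}\label{KP}
Let $\g$ be $osp(m,n)$ or $p(n)$, preserving a form on $V_0=X_0\oplus Y_0$. Using the supertrace, regard $x\in\cO\subseteq\g_0^*$ as an even operator on $V_0$. It is skew-adjoint in the first case and self-adjoint in the second. Give $V_i=x^iV_0=X_i\oplus Y_i$ the nondegenerate form $(x^iu,x^iv)_i=(u,x^iv)$, and put $m_i=\dim X_i$, $n_i=\dim Y_i$.

In the orthosymplectic case $X_i$ is orthogonal and $Y_i$ is symplectic for $i$ even, and the reverse holds for $i$ odd. In the periplectic case $Y_i=X_i^*$. Let $\widehat G$ be the group of even isometries of $V_0$, and let $\widehat K$ be the product of these groups for the $V_i$ with $i\geq1$. Let $\fk$ be the sum of the Lie superalgebras preserving the forms on the $V_i$ with $i\geq1$.

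The superspace
\[ \W=\bigoplus_{i\geq0}\Hom(V_i,V_{i+1}) \]
has a nondegenerate even form, given on each summand by $\pm\operatorname{str}(b^*c)$. It is skew on $\W_0$, symmetric on $\W_1$, and invariant under $\g\oplus\fk$. Each summand carries an orthosymplectic or periplectic dual pair, compare [MS]. Let $\A_0$ be the Weyl algebra of $\W_0$ and $\A=\A_0\otimes\Cl(\W_1)$. The symmetrized quadratic elements give a homomorphism $U(\g\oplus\fk)\to\A$. It preserves filtrations when $\W_0$ has degree $1$ and $\W_1$ has degree $0$, and $\gr\A=\C[\W_0]\otimes\Cl(\W_1)$.

Let $Z\subseteq\W_0$ be the zero fiber of the moment map for $\widehat K$, and let $\phi:Z\to\g_0^*$ be the moment map for $\widehat G$. For suitable signs above, $Z$ is defined by $b_i^*b_i=b_{i-1}b_{i-1}^*$, and $\phi(b)=b_0^*b_0$. Let $\W_0^\circ$ be the open set on which every $b_i$ is surjective. The group $\widehat K$ acts freely on it, so the moment map is a submersion there. Put $Z^\circ=Z\cap\W_0^\circ$ and $\widehat\cO=\widehat G\cO$.

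We need the following results of Kraft and Procesi, [KP1, Section 3] and [KP2, Section 5]. The algebra $\C[Z]^{\widehat K}$ is generated by the components of $\phi$, and $\phi(Z)$ is the closure of $\widehat\cO$. Moreover $\phi^{-1}(\widehat\cO)=Z^\circ$ is a single $\widehat G\times\widehat K$-orbit, and is a principal $\widehat K$-bundle over $\widehat\cO$. The point $a=(x,x,\ldots)$ lies over $x$. Its stabilizer is $\widehat G^x$, acting on all the $V_i$.

\begin{lemma}\label{U}
For $b\in Z^\circ$ the subspace $U_b=\fk_1b$ of $\W_1$ is isotropic, of dimension $\dim\fk_1$. The map $y\mapsto yb$ identifies $R$ with $U_a^\perp/U_a$ when $b=a$.
\end{lemma}
\pf If $y=(y_i)\in\fk_1$ kills $b$, then $y_{i+1}b_i=b_iy_i$ with $y_0=0$, so $y=0$. Up to a fixed constant, the symbol of an odd element $y\in\g\oplus\fk$ takes the value $yb$ at $b$. So the inner product of $yb$ and $y'b$ is proportional to the value at $b$ of the symbol of $[y,y']$. Hence $U_b$ is isotropic, $\g_1a\subseteq U_a^\perp$, and the form induced on $\g_1$ is a nonzero multiple of $x([\;,\;])$. Finally
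\[ \dim\W_1-2\dim\fk_1=m_0n_0-\sum_{i\geq0}(m_i-m_{i+1})(n_i-n_{i+1})=k(\cO). \]
\qed

\subsection{}
Let $K$ have finite index in $\widehat K$. By an {\it $(\A,K)$-module} we mean a finitely generated $\A$-module with a compatible rational action of $K$, whose differential is the action of $\fk_0$ through $\A$. Give such a module $L$ a $K$-stable good filtration. Then $\gr L$ is a sheaf on $Z$.

\begin{lemma}\label{left}
The space $M=(L/\fk_1L)^K$ is a finitely generated $U(\g)$-module, and $V(M)$ lies in the closure of $\widehat\cO$. Over $\widehat\cO$ we have
\[ \gr M=\big(\phi_*(\gr L/U\gr L)\big)^K, \]
where $U$ is the bundle on $Z^\circ$ with fibers $U_b$.
\end{lemma}
\pf The module $M$ is $H_0$ of the standard complex $(S^p\fk_1\otimes L)^K$ for relative homology. This is a complex of $\g$-modules if $\g_1$ acts with the sign $(-1)^p$. Filter it, giving $\fk_1$ degree $1$. The associated graded terms are finite over $\C[Z]^K$, hence over $S(\g_0)$. By Lemma \ref{U}, the graded complex over $\widehat\cO$ consists of the $K$-invariants in the Koszul complex $S^\bullet U\otimes\gr L|_{Z^\circ}$. Now apply Section \ref{iso} and Lemma \ref{filt}. \qed

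\subsection{}
For the rest of this section $\g=osp(m,n)$, and we use the notation of Section \ref{signs}. Let $i$ run from $1$ to the largest part of $\mu$ or $\nu$, and set
\[ (S_i,H_i)=\begin{cases}(X_i,\ X_{i-1}\oplus X_{i+1})& i\mbox{ odd},\\ (Y_i,\ Y_{i-1}\oplus Y_{i+1})& i\mbox{ even}.\end{cases} \]
Then $S_i$ is symplectic, $H_i$ is orthogonal, and $\W_0=(Y_0\otimes Y_1)\oplus\bigoplus_iH_i\otimes S_i$. A point $b\in Z^\circ$ embeds $S_i$ in $H_i$ as an isotropic subspace $S_i(b)$.

A Jordan block of size $j$ contributes $\max(j-i,0)$ to the dimension of $V_i$. Taking second differences, we see that the $E$-module $S_i(a)^\perp/S_i(a)$ is a sum of lines, one for each block of size $i$ in $A\sqcup B$. The group $E$ acts on each line by the sign of its block.

Call $i$ a {\it gap} if there is no such block. In this case $S_i(b)$ is Lagrangian, and belongs to one of two families if $H_i\neq0$. Let $Z^\bullet$ be the set of $b\in Z^\circ$ such that $S_i(b)$ and $S_i(a)$ are in the same family for every gap $i$. Let $K$ be the subgroup of $\widehat K$ which has determinant $1$ on $H_i$ for every gap $i$. We let $\widetilde E$ act on all the $V_i$, so that it becomes a subgroup of $G\times K$ fixing $a$.

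\begin{lemma}\label{comp}
The group $G\times K$ is generated by its identity component and $\widetilde E$. It acts transitively on $Z^\bullet$, and $Z^\bullet$ is a principal $K$-bundle over $\cO$.
\end{lemma}
\pf The components of $\widehat G\times\widehat K$ are distinguished by the determinants on the $H_i$. The sign change on a block of size $i$ in $A\sqcup B$ fixes $a$. It has determinant $-1$ on $H_i$ and determinant $1$ on every other $H_j$. So the subgroup of $\widehat G\times\widehat K$ which preserves the families at all gaps is generated by the identity component and these sign changes. Restricting to elements of determinant $1$ on $X_0$ gives the first claim. It also follows that $Z^\bullet$ is the orbit of $a$ under the identity component. Thus $\phi(Z^\bullet)=\cO$, and the fiber over $x$ is $\widehat Ka\cap Z^\bullet=Ka$. \qed

\subsection{}
The action of $K$ on $\W_1$ need not lift to a spin module, so we add further odd variables. Fix $\epsilon$ with $\operatorname{rank}\omega_\epsilon=r$. Let $T_i$ be an orthogonal space of dimension $t_i$, where $t_i\in\{1,2\}$ if $i$ is a gap, $t_i\in\{0,1\}$ otherwise, and
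\begin{equation}\label{parity}
t_i\equiv n_i+\epsilon\quad(i\mbox{ odd}),\qquad t_i\equiv m_i+m\quad(i\mbox{ even})\pmod2.
\end{equation}
Put
\[ \W_1'=\bigoplus H_i\otimes T_i,\qquad U_b'=\bigoplus S_i(b)\otimes T_i,\qquad J=\prod O(T_i), \]
and $\cG=G\times K\times J$. Thus $U_b'$ is an isotropic subspace of $\W_1'$. Write $\Cl$ for $\Cl(\W_1\oplus\W_1')$.

\begin{lemma}\label{Sigma}
There is a finite dimensional $\cG$-equivariant $\Cl$-module $\Sigma$ with the following properties. The Lie algebra of $\cG$ acts through quadratic elements of $\Cl$. For $b\in Z^\circ$ the space $(\Sigma/(U_b+U_b')\Sigma)^J$ has dimension $2^{(k+r)/2}$ if $b\in Z^\bullet$, and is zero otherwise.
\end{lemma}
\pf We count copies of the orthogonal spaces in $\W_1\oplus\W_1'$. For even $j\geq2$ the space $X_j$ occurs $n_{j-1}+n_{j+1}+t_{j-1}+t_{j+1}$ times. For odd $j$ the space $Y_j$ occurs $m_{j-1}+m_{j+1}+t_{j-1}+t_{j+1}$ times, where $t_0=0$. These numbers are even by (\ref{parity}), whenever the space concerned is nonzero. If $t_i=2$, then $T_i$ occurs $\dim H_i=2\dim S_i$ times. Finally $X_0$ occurs $n_1+t_1\equiv\epsilon$ times.

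Hence the action of $\cG^\circ$ lifts uniquely to a homomorphism $\sigma$ into the spin group in $\Cl$, and $\sigma(z)=(-1)^\epsilon$. The algebra
\[ \mathcal D=(\Cl\rtimes\cG)/(g-\sigma(g)\mid g\in\cG^\circ) \]
is a crossed product of $\Cl$ by the finite group $\cG/\cG^\circ$. Let $\Sigma$ be a simple $\mathcal D$-module.

Consider a gap $i$. Let $\rho_i\in O(T_i)$ be the reflection in a unit vector $\tau$. Let $\gamma_i$ be the product of an orthogonal basis of $H_i\otimes\tau$, scaled so that $\gamma_i^2=1$. Since $\dim H_i$ is even, conjugation by $\gamma_i$ agrees with the action of $\rho_i$ on $\Cl$. Since $G\times K$ has determinant $1$ on $H_i$, the element $\rho_i\gamma_i$ is central in $\mathcal D$, and it acts on $\Sigma$ by a sign.

On $\Sigma/U_b'\Sigma$ the element $\gamma_i$ acts by a sign which distinguishes the two families of Lagrangians $S_i(b)$. The group $SO(T_i)$ acts trivially there, because its Lie algebra is traceless on $S_i(b)\otimes T_i$. After twisting $\Sigma$ by $\det_{T_i}$ if necessary, we may therefore assume that $O(T_i)$ acts trivially on $\Sigma/U_b'\Sigma$ when $S_i(b)$ is in the family of $S_i(a)$, and by $\det$ otherwise. Do this for every gap. This proves the vanishing outside $Z^\bullet$. By Lemma \ref{comp} it remains to treat $b=a$.

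Put $\overline\Sigma=\Sigma/(U_a+U_a')\Sigma$. By Lemma \ref{comp}, $\mathcal D$ is generated by $\Cl$, $\widetilde E$ and $J$. So by Section \ref{iso} and Lemma \ref{U}, $\overline\Sigma$ is simple under the joint action of $\widetilde E$, $J$ and $\Cl(R\oplus\bigoplus R_i')$. Here $i$ runs over the non-gaps with $t_i=1$, and $R_i'=(S_i(a)^\perp/S_i(a))\otimes T_i$.

For these $i$ the group $O(T_i)=\{\pm1\}$ acts on $R_i'\neq0$ by the sign, and acts trivially on $R$ and on the other $R_j'$. The remaining factors of $J$ act trivially on $\overline\Sigma$. Hence $\overline\Sigma^J$ is nonzero, and is simple under $\widetilde E$, $\Cl(R)$ and the even parts of the algebras $\Cl(R_i')$.

We claim that these even parts are not needed. The space $R_i'$ has an orthogonal basis $u_\alpha$ indexed by the blocks of size $i$ in $A\sqcup B$. Let $g\in\widetilde E$ change the signs of two such blocks $\alpha$ and $\alpha'$. Then $g$ has determinant $1$ on every $X_j$ and $Y_j$, so $g\in\cG^\circ$. Thus $g$ acts on $\Sigma$ as a multiple of the product of an orthogonal basis of its $(-1)$-eigenspace in $\W_1\oplus\W_1'$. It therefore acts on $\overline\Sigma$ as a multiple of the corresponding product in $R\oplus\bigoplus R_j'$. This is a unit of $\Cl(R)$ times $u_\alpha u_{\alpha'}$, which proves the claim.

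So $\overline\Sigma^J$ is a simple $\mathcal B_\epsilon$-module, and Lemma \ref{rank} gives its dimension. \qed

\subsection{}
We now carry out two reductions, one on each side of $\A_0$.

\begin{theorem}\label{osp}
For every nilpotent orbit $\cO$ of $osp(m,n)$ there is a finitely generated $\mathbb Z_2$-graded $U(\g)$-module $M$ with $V(M)=\overline\cO$ and $\mult_\cO M=2^{(k+r)/2}$.
\end{theorem}
\pf Let $\fk'$ be obtained from $\fk_0$ by replacing each $sp(S_i)$ by $osp(T_i,S_i)$. Its even part is $\fk_0\oplus\operatorname{Lie}J$, and its odd part is $\fk_1'=\bigoplus S_i\otimes T_i$. It acts on
\[ \W_0\oplus\W_1'=(Y_0\otimes Y_1)\oplus\bigoplus H_i\otimes(S_i\oplus T_i), \]
preserving the form, and $\fk_1'b=U_b'$ for $b\in Z^\circ$. Using the negative of this form, which over $\C$ does not change $\Cl(\W_1')$, we obtain a homomorphism from $U(\fk')$ to $\A_0^{op}\otimes\Cl(\W_1')$.

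Let $\widetilde L=\A_0\otimes\Sigma$. It is a left $\A$-module, and $\fk'$ acts on it through right multiplication on $\A_0$ and the action of $\Cl(\W_1')$ on $\Sigma$. The two actions supercommute. The group $\cG$ acts diagonally. For $\xi\in\fk_0$, the differential of this action is the sum of the actions of $\xi$ through $\A$ and through $\fk'$. Hence
\[ L=(\widetilde L/\fk'\widetilde L)^J \]
is an $(\A,K)$-module.

The module $L$ is $H_0$ of the standard complex for the homology of $(\fk',J)$, whose terms are
\[ \bigoplus_j\big(\wedge^{p-j}\fk_0\otimes S^j\fk_1'\otimes\widetilde L\big)^J. \]
This is a complex of $\A$-modules if $\W_1$ acts with the sign $(-1)^j$. Filter it using the filtration of $\A_0$, with $\fk_0$ in degree $2$ and $\fk_1'$ in degree $1$. The graded differential has three parts. The first is the Koszul differential of the moment map, and preserves $j$. The second is Clifford multiplication by the symbols of $\fk_1'$, and lowers $j$ by one. The third comes from the bracket $S^2\fk_1'\to\fk_0$, and lowers $j$ by two.

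Restrict the graded complex to $\W_0^\circ$ and filter it by $j$. The moment map is a submersion there, so the first part has homology only in exterior degree zero. What remains is the space of $J$-invariants in the Koszul complex of Section \ref{iso}, for the bundle $U'$ on $Z^\circ$ and the module $\Sigma$. By Lemma \ref{filt}, the restriction of $\gr L$ to $\W_0^\circ$ is the vector bundle on $Z^\circ$ with fibers $(\Sigma/U_b'\Sigma)^J$.

Now put $M=(L/\fk_1L)^K$. By Lemmas \ref{left}, \ref{comp} and \ref{Sigma}, $\gr M$ is a vector bundle of rank $2^{(k+r)/2}$ over $\cO$, and vanishes over $\widehat\cO\setminus\cO$. The element $\iota$ acts on $\W$ as the parity operator and is central in $G\times K$, so it defines a $\mathbb Z_2$-grading on $M$.

Finally divide $M$ by its largest $\g_0$-submodule of dimension less than $\dim\cO$. This is a graded $\g$-submodule. By Gabber's theorem, see [Bj, Appendix IV], a module with no nonzero submodule of smaller dimension has an equidimensional associated variety. Since $V(M)$ lies in the closure of $\widehat\cO$, the quotient has associated variety $\overline\cO$. \qed

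\section{Induced Modules and Orbital Varieties}

\subsection{}
In this section $\g$ is $g\ell(m,n)$, $q(n)$, $sq(n)$ or $p(n)$, and $G$ is the product of general linear groups with Lie algebra $\g_0$. Here $k=k(\cO)$ is even. Let $P\subseteq G$ be parabolic, with nilradical $\fm\subseteq\g_0$. A {\it $(\g,P)$-module} is a finitely generated $\mathbb Z_2$-graded $U(\g)$-module on which the action of $\operatorname{Lie}P$ integrates to $P$. If it has a $P$-stable good filtration, then its associated graded module is a sheaf on $\fm$.

\begin{proposition}\label{one}
For every $\cO$ there are a parabolic $P$ with Richardson orbit $\cO$ and a $(\g,P)$-module $M_0$ with $\mult_\fm M_0=2^{k/2}$. If $\g\neq p(n)$, the identity matrix acts on $M_0$ as zero.
\end{proposition}

For $g\ell(m,n)$ and $q(n)$ this is Musson's theorem [M, 4.3, 4.4, 5.7]. One induces the trivial module from a parabolic with Levi factor $\bigoplus g\ell(\mu_i',\nu_i')$ or $\bigoplus q(\mu_i')$. By Section \ref{kval}, restriction gives the result for $sq(n)$ when $\mu$ has an odd part. We prove the two remaining cases.

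\subsection{The case $p(n)$.}
In the notation of Section \ref{KP}, put $K=\widehat K$ and
\[ \mathbb H=\bigoplus\Hom(X_{i+1},X_i),\qquad\mathbb L=\bigoplus X_i\otimes X_{i+1}. \]
Then $\W_0=T^*\mathbb H$, and $\W_1=\mathbb L\oplus\mathbb L^*$ with both summands isotropic. The open set $\mathbb H^\circ$ of sequences of injective maps is a principal $K$-bundle over a flag variety $G/P$. We have $(Z\cap T^*\mathbb H^\circ)/K=T^*(G/P)$, and the Richardson orbit of $P$ is $\cO$.

Let $\Delta$ be the $D$-module direct image to $\mathbb H$ of the structure sheaf of the fiber over the base point of $G/P$. It is holonomic and $P\times K$-equivariant. Over $\mathbb H^\circ$ its characteristic cycle is the conormal bundle of this fiber, with multiplicity one. Scalar multiplication on $\mathbb H$ is induced by a one-parameter subgroup of $K$. So $\Delta$ is graded by the Euler operator, and the order filtration and our filtration of $\A_0$ give the same cycle.

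Consider the $\A$-module $L=\Delta\otimes\wedge\mathbb L$. The action of $g\ell(X_i)$ through quadratic elements differs from its natural action by
\[ \tfrac12\big(\pm(m_{i+1}-m_{i-1})\pm(m_{i+1}+m_{i-1})\big)\operatorname{tr}, \]
where $m_{-1}=0$. This is an integer multiple of the trace. Hence $L$ is an $(\A,K)$-module, and $M_0=(L/\fk_1L)^K$ is a $(\g,P)$-module, graded by the parity of $\wedge\mathbb L$. By Lemmas \ref{U} and \ref{left},
\[ \mult_\fm M_0=2^{\dim\mathbb L-\dim\fk_1}=2^{k/2}. \]
\qed

\subsection{The case $sq(n)$ with all parts even.}
First let $n=2c$ and $\mu=(2^c)$. Let $M$ be the $q(2c)$-module induced from the trivial module of the parabolic $\mathfrak p$ with Levi factor $\mathfrak l=q(c)\oplus q(c)$. By [M, 5.7], every nonzero submodule of $M$ has multiplicity $2^{c^2}$ along $\fm$.

As an $\mathfrak l$-module, $M$ is the algebra of polynomial functions on the superspace $\operatorname{Mat}_{c,c}$ of $c\times c$ matrices of type $Q$. By the Howe duality of Sergeev and Cheng--Wang [CW, Theorem 3.1], it is the direct sum of pairwise nonisomorphic simple graded $\mathfrak l$-modules $M_\kappa$. Here $\kappa$ runs over the strict partitions with at most $c$ parts. The summand $M_\kappa$ consists of the matrix coefficients of the polynomial $q(c)$-module with highest weight $\kappa$. Its highest weight is
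\begin{equation}\label{wt}
\lambda=(-\kappa_c,\ldots,-\kappa_1,\kappa_1,\ldots,\kappa_c).
\end{equation}

The polynomial functions on $\operatorname{Mat}_{c,c-1}\times\operatorname{Mat}_{c-1,c}$ form the oscillator module for the dual pair $(q(2c),q(c-1))$. The constants are killed by $\mathfrak p$, and the resulting homomorphism from $M$ is pullback along matrix multiplication. It kills a power of the determinant of the even part of the matrix. It does not kill $M_\kappa$ if $\kappa_c=0$, since $\operatorname{diag}(1,\ldots,1,0)$ is such a product and acts nontrivially on the weight space $\kappa$. So its kernel is a nonzero sum of modules $M_\kappa$ with $\kappa_c>0$.

Let $L$ be a simple graded submodule of this kernel. Its highest weight has the form (\ref{wt}), so all $\lambda_i$ are nonzero and $\sum\lambda_i^{-1}=0$. This is the familiar condition for reducibility over $sq(2c)$, compare [G]. We recall the argument.

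Let $\bar h_i$ be the odd diagonal matrix units, and put $y=\sum\lambda_i^{-1}\bar h_i\in sq(2c)$. On the highest weight space $L_\lambda$ we have $y^2=0$ and $[y,\sum c_i\bar h_i]=2\sum c_i$. Hence $yL_\lambda$ is a nonzero proper subspace of $L_\lambda$, stable under the Cartan subalgebra of $sq(2c)$. It generates a nonzero proper graded $sq(2c)$-submodule $L'$ of $L$.

The element $\bar I=\sum\bar h_i$ spans a complement to $sq(2c)$. It commutes with $\g_0$, and $\bar I^2=I$ acts as zero. So $L'+\bar IL'$ and $\{v\in L'\mid\bar Iv\in L'\}$ are graded $q(2c)$-submodules, equal to $L$ and $0$ respectively. Thus $L\cong L'\oplus L'$ over $\g_0$, and $\mult_\fm L'=2^{c^2-1}$.

In general write $\mu'=(c_1,c_1,\ldots,c_t,c_t)$. Let $\mathfrak u$ be the nilradical of the parabolic of $q(n)$ with Levi factor $\bigoplus q(2c_i)$. Form the tensor product of the modules $L'$ just constructed for the algebras $sq(2c_i)$. Let $M_0$ be obtained by inducing it from $\bigoplus sq(2c_i)\oplus\mathfrak u$ to $sq(n)$. This subalgebra has odd codimension $t-1+\dim\mathfrak u_1$. The module $M_0$ is a $(\g,P)$-module, where $P$ has blocks of sizes $\mu_i'$. By [M, 2.6] it has dimension $\dim\fm$, and
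\[ \log_2\mult_\fm M_0=\sum(c_i^2-1)+t-1+\dim\mathfrak u_1=\dim\fm-1=k/2. \]
This completes the proof of Proposition \ref{one}. \qed

\subsection{}
We now pass from one nilradical to the orbit itself and to all its orbital varieties. We use $D$-modules on $G/P$, following the description of associated varieties by Borho and Brylinski [BB].

\begin{theorem}\label{typeA}
Let $\g$ be $g\ell(m,n)$, $q(n)$, $sq(n)$ or $p(n)$, or a classical simple Lie superalgebra of type $A$, $P$ or $Q$. Let $\cO$ be a nilpotent orbit in $\g_0$.

\noindent(a) There is a finitely generated graded module with associated variety $\overline\cO$ and multiplicity $2^{\ell(\cO)}$ along it.

\noindent(b) For every orbital variety $\cV$ of $\cO$ there is a simple graded highest weight module $L$ such that $\overline\cV$ is a component of $V(L)$ and $\mult_\cV L=2^{\ell(\cO)}$.

\noindent(c) If $\overline\cV$ is the nilradical of a parabolic subalgebra of $\g_0$, then $L$ can be chosen with $V(L)=\overline\cV$.
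\end{theorem}
\pf Suppose first that $\g$ is one of the four algebras of Proposition \ref{one}, and take $P$ and $M_0$ from there. The map $\pi:T^*(G/P)=G\times_P\fm\to\overline\cO$ is proper. It is an isomorphism over $\cO$, since centralizers in $G$ are connected.

Let $\mathcal M$ be the sheaf of sections of $G\times_PM_0$. The algebra $U(\g)$ acts on it by $(uf)(g)=(\operatorname{Ad}(g^{-1})u)f(g)$. For $\xi\in\g_0$ let $L_\xi$ be the derivative of left translation. The operators $L_\xi-\xi$ define an action of $\g_0$ which commutes with $U(\g)$ and satisfies the Leibniz rule. They vanish at the point $gP$ when $\xi\in\operatorname{Ad}(g)\operatorname{Lie}P$. So they make $\mathcal M$ a left $D$-module on $G/P$.

Let $D$ now denote the algebra of global differential operators on $G/P$, filtered by twice the order. Then $\widetilde M=\Gamma(\mathcal M)$ has commuting actions of $U(\g)$ and $D$.

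A $P$-stable good filtration of $M_0$ induces a filtration of $\mathcal M$, and $\gr\mathcal M=G\times_P\gr M_0$ is an equivariant coherent sheaf on $T^*(G/P)$. Over $\cO$ it is locally free of rank $2^{k/2}$. The two actions of $S(\g_0)$ on it agree up to the sign of $\g_0$. The cohomology of any coherent sheaf on $T^*(G/P)$ is finite over $S(\g_0)$, and its higher cohomology vanishes over $\cO$. Applying Lemma \ref{filt} to a \v Cech complex, we find that $\gr\widetilde M$ is supported on $\overline\cO$ and is locally free of rank $2^{k/2}$ over $\cO$. This proves (a). The same argument shows that $\gr D$ is finite over $S(\g_0)$ and restricts to the structure sheaf of $\cO$.

Next let $P'$ be a Borel subgroup for (b), and the given parabolic for (c). Let $\fm'$ be its nilradical, so that $\cV$ is a component of $\cO\cap\fm'$. The set $\pi^{-1}(\fm')$ is the union of the conormal bundles of the finitely many $P'$-orbits in $G/P$. So $\pi^{-1}(\cV)$ is dense in the conormal variety of one orbit.

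Let $\mathcal N$ be the minimal extension of the canonical sheaf of this orbit, a $P'$-equivariant right $D$-module, and put $N=\Gamma(\mathcal N)$. The characteristic cycle of $\mathcal N$ lies in $\pi^{-1}(\fm')$ and has multiplicity one along this conormal variety. By Lemma \ref{filt} again, $N$ has a good filtration for which $\gr N$ has multiplicity one along $\cV$.

Put $M=N\otimes_D\widetilde M$. The group $P'$ acts diagonally on $M$, and for $\xi\in\operatorname{Lie}P'$ the differential of this action sends $n\otimes f$ to
\[ -n\xi\otimes f+n\otimes L_\xi f=n\otimes\xi f. \]
Choose a resolution of $N$ by finitely generated filtered free modules, whose associated graded complex resolves $\gr N$, and tensor it with $\widetilde M$. The graded homology is $\operatorname{Tor}^{\gr D}(\gr N,\gr\widetilde M)$, which vanishes over $\cO$ in positive degrees. By Lemma \ref{filt}, $M$ is a $(\g,P')$-module with $V(M)\subseteq\fm'\cap\overline\cO$ and $\mult_\cV M=2^{k/2}$.

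The module $M$ lies in category $\mathcal O$ for $\g_0$, so it has finite length. Since $k(\cV)=k$, Lemma \ref{div} shows that exactly one graded composition factor $L$ has nonzero multiplicity along $\cV$. This module satisfies (b). In case (c) we have $V(L)\subseteq\fm'=\overline\cV$.

For the simple algebras, restrict $\widetilde M$ and $M$ to $s\ell(m,n)$, $sq(n)$ or $P(n-1)$ before taking a composition factor. Their associated varieties consist of nilpotent elements, so the center of the even part acts nilpotently on the graded modules. Hence restriction preserves finite generation and multiplicities. In types $A$ and $Q$ the identity matrix acts as zero on $M_0$, and therefore on $\widetilde M$ and $M$. So the modules descend to $ps\ell(n,n)$ and $Q(n-1)$. \qed

\subsection{}
We collect the results for nilpotent orbits.

\begin{theorem}\label{main}
Let $\g$ be a classical simple Lie superalgebra and $\cO$ a nilpotent orbit in $\g_0$. Then
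\[ s(\cO)=\begin{cases}2^{(k(\cO)+r(\cO))/2}&\mbox{if }\g=osp(m,n),\\ 2^{\ell(\cO)+1}&\mbox{if }\g=F(4)\mbox{ and }\cO=(3^2,1)\times(2),\\ 2^{\ell(\cO)}&\mbox{otherwise}.\end{cases} \]
If $\overline\cO$ is a component of $V(M)$, then $s(\cO)$ divides $\mult_\cO M$. If $\g$ is of type $A$, $osp$, $P$ or $Q$, then every positive multiple of $s(\cO)$ occurs as $\mult_\cO M$ for a finitely generated graded module with $V(M)=\overline\cO$. In particular the least value of $e(M)$ among such modules is $s(\cO)e(\overline\cO)$.
\end{theorem}
\pf The divisibility is Lemma \ref{div}. Theorems \ref{index} and \ref{exc} give $s(\cO)$ for the orthosymplectic and exceptional algebras. In types $A$, $P$ and $Q$, Theorem \ref{typeA}(a) and Lemma \ref{div} force $s(\cO)=2^{\ell(\cO)}$. For the existence statement, take direct sums of the modules in Theorems \ref{osp} and \ref{typeA}(a). \qed

\begin{center}{\large\bf References}\end{center}
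\begin{itemize}
\item[{[Bj]}] J.-E. Bj\"ork, Analytic $\mathcal D$-modules and applications, Kluwer, Dordrecht, 1993.
\item[{[BB]}] W. Borho and J.-L. Brylinski, Differential operators on homogeneous spaces I, III, Invent. Math. 69 (1982), 437--476 and 80 (1985), 1--68.
\item[{[Br]}] R. Brylinski, Dixmier algebras for classical complex nilpotent orbits via Kraft--Procesi models I, arXiv:math/0201103.
\item[{[CW]}] S.-J. Cheng and W. Wang, Remarks on the Schur--Howe--Sergeev duality, Lett. Math. Phys. 52 (2000), 143--153.
\item[{[CM]}] D. H. Collingwood and W. M. McGovern, Nilpotent orbits in semisimple Lie algebras, Van Nostrand Reinhold, New York, 1993.
\item[{[G]}] M. Gorelik, Shapovalov determinants of $Q$-type Lie superalgebras, Int. Math. Res. Pap. (2006).
\item[{[KP1]}] H. Kraft and C. Procesi, Closures of conjugacy classes of matrices are normal, Invent. Math. 53 (1979), 227--247.
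\item[{[KP2]}] H. Kraft and C. Procesi, On the geometry of conjugacy classes in classical groups, Comment. Math. Helv. 57 (1982), 539--602.
\item[{[LP]}] I. Losev and I. Panin, Goldie ranks of primitive ideals and indexes of equivariant Azumaya algebras, Mosc. Math. J. 21 (2021); arXiv:1802.05651.
\item[{[MS]}] A. Merino and H. Salmasian, Classification and double commutant property for dual pairs in an orthosymplectic Lie supergroup, arXiv:2208.09746.
\item[{[M]}] I. M. Musson, Lie superalgebras, Clifford algebras, induced modules and nilpotent orbits, Adv. Math. 207 (2006), 39--72. Section numbers refer to arXiv:math/0402089.
\item[{[WZ]}] W. Wang and L. Zhao, Representations of Lie superalgebras in prime characteristic I, Proc. London Math. Soc. 99 (2009), 145--167.
\item[{[W]}] G. Williamson, A reducible characteristic variety in type $A$, in Representations of reductive groups, Progr. Math. 312, Birkh\"auser, 2015.
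\item[{[ZS1]}] Y. Zeng and B. Shu, Finite $W$-superalgebras and dimensional lower bounds for the representations of basic Lie superalgebras, Publ. Res. Inst. Math. Sci. 53 (2017), 1--63.
\item[{[ZS2]}] Y. Zeng and B. Shu, Minimal $W$-superalgebras and modular representations of basic Lie superalgebras, arXiv:1708.06536.
\end{itemize}
\end{document}
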